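\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\begin{center}
{\large\bf Secretly Asymmetric Dark Matter and Baryogenesis\\ from $SU(2)_\ell$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the $SU(2)_\ell$ theory of gauged lepton number, the symmetry that stabilizes dark matter is respected by the instantons, so the total dark charge of the Universe vanishes. We show that the theory can nevertheless tie dark matter to baryons, with no new fields. For a breaking scale of $10^8$--$10^9$ GeV and TeV-scale lepton partners, the decoupling of $W'$ exchange leaves opposite asymmetries in the neutral and the electroweak partners. Hierarchical Yukawa couplings turn them into opposite asymmetries of different dark matter flavors. The resulting dark-to-baryon ratio is a rational number, independent of the bubble wall and of the CP-violating source. With all partners light it equals $158/47$ or $316/47$, which gives a dark matter mass of $1.5$ GeV or $0.75$ GeV. The same light partners dilute the right-handed neutrinos to $\Delta N_{\rm eff}\simeq0.09$. This satisfies the bound $\Delta N_{\rm eff}<0.107$, which the previously proposed spectra violate.
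\end{abstract}

\section{Introduction}

The Standard Model has no dark matter candidate and cannot produce the observed excess of baryons. The two relic densities differ by only a factor of five, which suggests that they come from one asymmetry \cite{Nussinov,KLZ}. The instantons of a new non-Abelian gauge group are a natural way to link them \cite{Blennow,Barr,Hall,Blennow26}.

An economical proposal of this kind places each lepton in a doublet of a new gauge group $SU(2)_\ell$ \cite{FSTW,Fornal}. The instantons generate lepton number during a first order phase transition, and the partner of the right-handed neutrino is the dark matter. A mass of $5$ GeV was obtained for a breaking scale of $2$ TeV, and later for a scale of $10$ PeV \cite{FP}. Both versions face two difficulties. The total number of partners is conserved, so a single stable species cannot carry an asymmetry. In addition, the thermalized right-handed neutrinos exceed the current limit on dark radiation \cite{GH}.

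A vanishing total charge does not preclude an asymmetric origin of dark matter. Agrawal, Kilic, Swaminathan and Trendafilova pointed out that several dark flavors can carry asymmetries that add up to zero, and called this secretly asymmetric dark matter \cite{SADM,SADM2} (see also \cite{FRV,HLU}). In their model the dark asymmetries are proportional to differences between lepton flavor asymmetries. They vanish for a flavor-universal source, and otherwise they depend on initial conditions, so the dark matter mass is not predicted.

In this paper we show that the $SU(2)_\ell$ theory realizes this idea in a predictive form. The source is exactly flavor universal, and a single number controls every asymmetry. We derive the dark-to-baryon ratio in closed form for any number of light electroweak partners. It is nonzero only if some of them are relativistic when $W'$ exchange decouples, and the dark radiation bound independently demands such partners. One region of parameter space therefore resolves both difficulties. The overall size of the asymmetry depends on the bubble wall, and we only estimate it.

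\section{The model}

The gauge group is $SU(3)_c\times SU(2)_L\times U(1)_Y\times SU(2)_\ell$, and the fields are those of Refs.~\cite{FSTW,Fornal}.

\subsection{Fermionic sector}

The leptons and the new scalars are listed in Table~\ref{tab:fields}. There are three generations of fermions, and the quarks are $SU(2)_\ell$ singlets. The upper components of
\begin{equation}
\hat l_L=\begin{pmatrix}l\\ \tilde l\end{pmatrix}_{\!L},\qquad
\hat e_R=\begin{pmatrix}e\\ \tilde e\end{pmatrix}_{\!R},\qquad
\hat\nu_R=\begin{pmatrix}\nu\\ \tilde\nu\end{pmatrix}_{\!R}
\end{equation}
are the ordinary leptons and the right-handed neutrinos. The lower components pair with the primed fields into Dirac fermions,
\begin{equation}
\Psi=(\tilde l_L,\,l'_R),\qquad E=(\tilde e_R,\,e'_L),\qquad \chi=(\tilde\nu_R,\,\nu'_L).
\end{equation}
We call $\Psi$ and $E$ the electroweak partners, and $\chi_a$ ($a=1,2,3$) the neutral partners.

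\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c||c|c|c|}\hline
Field & $SU(2)_\ell$ & $SU(2)_L$ & $U(1)_Y$ & $L$ & $X$ & $P$\\ \hline\hline
$\hat l_L$ & 2 & 2 & $-1/2$ & 1 & 0 & $1/2$\\
$\hat e_R$ & 2 & 1 & $-1$ & 1 & 0 & $1/2$\\
$\hat\nu_R$ & 2 & 1 & 0 & 0 & 1 & $1/2$\\ \hline
$l'_R$ & 1 & 2 & $-1/2$ & 1 & 0 & 1\\
$e'_L$ & 1 & 1 & $-1$ & 1 & 0 & 1\\
$\nu'_L$ & 1 & 1 & 0 & 0 & 1 & 1\\ \hline
$\Phi_{1,2}$ & 2 & 1 & 0 & 0 & 0 & $-1/2$\\ \hline
\end{tabular}
\caption{Gauge representations and global charges.}
\label{tab:fields}
\end{table}

\subsection{Higgs and gauge sector}

We work in the basis where only $\Phi_1$ has a vacuum expectation value, $\langle\Phi_1\rangle=(0,v_\ell/\sqrt2)^T$. The gauge bosons $Z'$ and $W'$ have mass $g_\ell v_\ell/2$.

As in Refs.~\cite{FSTW,FP}, one neutral scalar must be light so that dark matter can annihilate. With $\zeta=\Phi_1^\dagger\Phi_2$, a potential that achieves this is
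\begin{align}
V={}&\kappa_1\left(|\Phi_1|^2-\tfrac12v_\ell^2+\alpha\,{\rm Re}\,\zeta+\alpha'\,{\rm Im}\,\zeta\right)^2+\kappa_2({\rm Im}\,\zeta)^2\nonumber\\
&+\kappa_3\left(|\Phi_1|^2|\Phi_2|^2-|\zeta|^2\right)+\kappa_4|\Phi_2|^4+\mu^2|\Phi_2|^2 ,
\label{V}
\end{align}
where $\kappa_i>0$ and $0<\mu\ll v_\ell$. This is a special case of the general potential of Ref.~\cite{FSTW}, and it violates CP for $\alpha\alpha'\neq0$. Every term is nonnegative, so the vacuum above is the global minimum.

Writing $\Phi_1=(0,v_\ell+h)^T/\sqrt2$ and $\Phi_2=(\phi^+,(S+iA)/\sqrt2)^T$, the mass terms of order $v_\ell^2$ are
\begin{equation}
\kappa_1v_\ell^2\left(h+\tfrac12\alpha S+\tfrac12\alpha'A\right)^2+\tfrac14\kappa_2v_\ell^2A^2+\tfrac12\kappa_3v_\ell^2|\phi^+|^2 .
\end{equation}
They vanish only along $\phi^+=A=0$, $h=-\alpha S/2$. This direction is a light real scalar $\phi$, with $m_\phi^2=\mu^2/(1+\alpha^2/4)$.

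Small portal couplings to the Standard Model Higgs doublet $H$ keep $\phi$ in thermal contact with the plasma and give it a mixing angle $\vartheta$ with the Higgs boson. Loop corrections to the low-energy potential of $\phi$ and $H$ must be tuned away, as they must in Ref.~\cite{FP}.

\subsection{Particle masses}

The Yukawa couplings allowed by the symmetries are
\begin{align}
\mathcal L_Y={}&\sum_{i=1,2}\left[\bar{\hat l}_LY_l^{(i)}\Phi_i\,l'_R+\bar{\hat e}_RY_e^{(i)}\Phi_i\,e'_L+\bar{\hat\nu}_RY_\nu^{(i)}\Phi_i\,\nu'_L\right]\nonumber\\
&+\bar{\hat l}_L\,y_eH\hat e_R+\bar{\hat l}_L\,y_\nu\tilde H\hat\nu_R+\bar l'_R\,y'_eHe'_L+\bar l'_R\,y'_\nu\tilde H\nu'_L+{\rm h.c.}
\end{align}
All of them are matrices in flavor space, and we let the two doublets couple independently. The partner masses are $Y^{(1)}v_\ell/\sqrt2$. The coupling $y_\nu\sim10^{-13}$ gives Dirac neutrino masses and is too small to affect the asymmetries. We choose the remaining couplings as follows.

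\begin{itemize}
\item[(i)] The matrices $Y_\nu^{(1)}$ and $Y_\nu^{(2)}$ are real and diagonal in a common basis, and close to multiples of the identity. The $\chi_a$ then have nearly equal masses $m_\chi$, with splittings $\delta m$, and a flavor-diagonal coupling $y_\chi\phi\bar\chi_a\chi_a$.
\item[(ii)] The matrices $Y_l^{(1)}$, $Y_e^{(1)}$ and $y'_e$ have a generic flavor structure, while $Y^{(2)}_{l}$ and $Y^{(2)}_{e}$ are negligible. The lightest electroweak partner is a $\Psi$.
\item[(iii)] The matrix $y'_\nu$ is small and hierarchical. It connects $r$ of the $\chi_a$ to the electroweak partners, where $r=1$ or $2$. Its entries for the other flavors are negligible.
\end{itemize}

The flavor pattern in (i) and (iii) is protected by approximate flavor symmetries of $\hat\nu_R$ and $\nu'_L$. For numerical statements we use
\begin{gather}
v_\ell=3\times10^8\ {\rm GeV},\quad g_\ell=1,\quad m_{\Psi,E}\approx1.5\ {\rm TeV},\quad y'_e\sim10^{-2},\nonumber\\
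y_\chi=0.25,\quad m_\phi=0.5\ {\rm GeV},\quad \vartheta=3\times10^{-5},\quad 1\ {\rm MeV}\lesssim\delta m\lesssim30\ {\rm MeV}.
\label{bench}
\end{gather}
We take $y'_\nu\approx5\times10^{-7}$ for the connected flavors and $y'_\nu\lesssim10^{-8}$ for the others.

\subsection{Global symmetries}

The charges in Table~\ref{tab:fields} are combinations of those identified in Ref.~\cite{FSTW}. The charge $P$ is respected by all couplings. Its anomalies with $SU(2)_\ell$, $SU(2)_L$ and $U(1)_Y$ are proportional, respectively, to
\begin{equation}
\tfrac12(2-1-1)=0,\qquad 2\cdot\tfrac12-1=0,\qquad \tfrac12-1-\tfrac12+1=0 .
\end{equation}
It is therefore conserved in both phases. In the broken phase it acts as $P-T^3_\ell$, which equals one for each partner and zero for the ordinary leptons and $\nu_R$. We call it partner number.

When $y_\nu$ and $y'_\nu$ are negligible, $L$ and $X$ are also classical symmetries. By (i), so is the number $X_a$ of each flavor, with $X=\sum_aX_a$. Note that $X_a$ counts $\nu_{Ra}$ as well as $\chi_a$.

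\section{Baryogenesis}

\subsection{$SU(2)_\ell$ instantons}

An $SU(2)_\ell$ instanton adds one fermion to each left-handed doublet and removes one from each right-handed doublet. It changes $L$ by $3$ and every $X_a$ by $-1$. An electroweak sphaleron changes both $B$ and $L$ by $3$ and leaves $X_a$ alone. Starting from a symmetric plasma, the state after the transition therefore satisfies
\begin{equation}
P=0,\qquad X_1=X_2=X_3=\tfrac13(B-L).
\label{cons}
\end{equation}
These relations hold for any wall and any source. They replace the ratio $|L/X|=3$ quoted in Refs.~\cite{FSTW,Fornal,FP}. Once the instantons have switched off, the transition is remembered only through the value of $X$.

Let $N_a$, $N_W$ and $N_R$ be the net numbers of $\chi_a$, of electroweak partners and of right-handed neutrinos. Define $N_0=\sum_aN_a$ and $\Delta=B-L_{\rm SM}$, where $L_{\rm SM}$ counts only $l_L$ and $e_R$. After the heavy bosons have decayed, $L=L_{\rm SM}+N_W$, $X=N_R+N_0$ and $P=N_0+N_W$. Equation~(\ref{cons}) then gives
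\begin{equation}
N_0+N_W=0,\qquad N_R=\Delta .
\label{cons2}
\end{equation}
If all partners decayed promptly to one species, the first relation would leave no dark asymmetry. The two terms in it, however, need not vanish separately.

\subsection{Phase transition and CP violation}
\label{sec:wall}

This subsection is an order-of-magnitude estimate of $X$. None of the ratios derived later depends on it.

Gauge boson loops make the transition first order. For an effective quartic coupling $\lambda$, the one-loop strength is $v_c/T_c\simeq g_\ell^3/(8\pi\lambda)$ \cite{Quiros}, which exceeds unity for $\lambda\lesssim0.04$. Inside the wall the first term of Eq.~(\ref{V}) drives $\Phi_2$ away from zero, and the $\chi_a$ acquire a complex mass $m(z)e^{i\theta(z)}$. We treat this profile and the wall velocity $v_w$ as inputs.

We use the semiclassical force \cite{JPT,CJK}, since the vev-insertion source vanishes at leading order \cite{PVW}. For $m\ll T$ and Maxwell--Boltzmann averages, the force acts on $\tilde\nu_R$ as a CP-odd potential. Up to a sign,
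\begin{equation}
U=3v_w\left\langle\frac{|p_z|}{2E^3}\right\rangle m^2\theta'=\frac{3v_w}{8T^2}\,m^2\theta' .
\end{equation}
Let $n$ be the net density of one doublet $\hat\nu_R^a$, let $D$ be its diffusion constant, and place the broken phase at large positive $z$. If relaxation is neglected, the current $v_wn-D\,(n+T^2U/6)'$ vanishes in the steady state. The bounded solution obeys
\begin{equation}
\int_{-\infty}^{z_0}n\,dz=\frac{T^2}{6}\int_{z_0}^\infty U\,e^{-v_w(z-z_0)/D}\,dz ,
\end{equation}
where $z_0$ is the point at which the instantons switch off.

Each doublet has chemical potential $3n/T^2$. For a transition rate per volume $\Gamma_\ell$, the density $n_X$ is therefore produced at the rate $3\,(\Gamma_\ell/2T)(9n/T^2)$. Integrating over the passage of the wall gives
\begin{equation}
|n_X|=\frac{27}{32}\frac{\Gamma_\ell}{T}\,|I| ,\qquad I=\frac1{T^2}\int_{z_0}^\infty m^2\theta'\,e^{-v_w(z-z_0)/D}\,dz .
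\end{equation}
We take $\Gamma_\ell\approx18\,(g_\ell^2/4\pi)^5T^4$, by analogy with the electroweak rate \cite{DRT}. With $168$ relativistic degrees of freedom and entropy density $s$, this yields $|n_X|/s\approx7\times10^{-7}|I|$.

We will find that the observed baryon density requires $n_X/s\approx7\times10^{-10}$. Thus $|I|\sim10^{-3}$ suffices, for example $m\sim0.1\,T$ with a phase change of $0.1$. For $v_w=0.3$ and $D=25/T$, the neglected Yukawa and instanton rates are each about $0.3\,v_w^2/D$, so they should not change the order of magnitude.

\subsection{Decoupling of $W'$ exchange}
\label{sec:dec}

Below the transition, $W'$ exchange generates the operator $(2/v_\ell^2)J^\mu J_\mu^\dagger$, where $J^\mu=\sum\bar\psi\gamma^\mu\tilde\psi$ runs over the twelve $SU(2)_\ell$ doublets. It transfers partner number between the neutral and the electroweak partners. Exchange of $\phi^+$ respects the same charges.

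A $\nu_R$ converts to $\tilde\nu_R$ through three channels for each of the nine doublets in $\hat l_L$ and $\hat e_R$. At center-of-mass energy $E_{\rm cm}$ the cross sections are $\sigma$, $\sigma/3$ and $\sigma/3$, with $\sigma=E_{\rm cm}^2/(2\pi v_\ell^4)$. Maxwell--Boltzmann statistics gives a density $T^3/\pi^2$ per state and $\langle\sigma v\rangle=12T^2/(\pi v_\ell^4)$. The rate is thus $180\,T^5/(\pi^3v_\ell^4)$. It drops below the Hubble rate, $\mathcal H\simeq1.7\times10^{-18}\,T^2/{\rm GeV}$, at
\begin{equation}
T_d\approx130\ {\rm TeV}\left(\frac{v_\ell}{3\times10^8\ {\rm GeV}}\right)^{4/3}.
\end{equation}

The other rates at $T_d$ are as follows.
\begin{itemize}
\item Electroweak sphalerons are fast, and so are the quark Yukawa interactions for $T\lesssim10^6$ GeV \cite{Washin}.
\item The $e_R$ equilibrate through $y_e$, or through $y'_e$ combined with $W'$ exchange.
\item The two chiralities of $\chi_a$ equilibrate through $y_\chi$. Those of $\Psi$ and $E$ equilibrate through their masses, at a rate $\sim10^{-2}m_{\Psi,E}^2/T$ \cite{BCRS}, which is fast for $T\lesssim10^7$ GeV.
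\item The coupling $y'_\nu$ acts at a rate $\sim10^{-2}y_\nu'^2\,T$. It is slow until $T_y\sim6\times10^{15}\,y_\nu'^2\ {\rm GeV}\approx1.5$ TeV.
\end{itemize}
For TeV-scale partners this ordering holds for $10^8\lesssim v_\ell/{\rm GeV}\lesssim10^9$.

We now solve the equilibrium conditions. For generality, let $p$ of the $\Psi$ and $q$ of the $E$ be much lighter than $T_d$, and let the rest be much heavier. The benchmark has $p=q=3$. In units of $T^2/6$, a Weyl fermion has net density $\mu$ and a complex scalar has $2\mu$.

The Yukawa interactions give $\mu_{u,d}=\mu_Q\pm\mu_H$ and $\mu_e=\mu_l-\mu_H$. The partners are vectorlike, so the sphaleron condition is the usual $3\mu_Q+\mu_l=0$. Equilibrium of $W'$ exchange requires the chemical potential of every partner to exceed that of its ordinary lepton by the same amount $w$. Setting $u=\mu_l+w$, we have
\begin{equation}
\mu_\Psi=u,\qquad \mu_E=u-\mu_H,\qquad \mu_{\chi_a}=\mu_{\nu_a}+w ,
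\end{equation}
where $\mu_{\nu_a}$ refers to $\nu_{Ra}$. Since $X_a=3\mu_{\nu_a}+2w$, Eq.~(\ref{cons}) makes the three $\mu_{\nu_a}$ equal. Equation~(\ref{cons2}) then fixes $\mu_{\nu_a}=\Delta/3$, and in particular
\begin{equation}
N_1=N_2=N_3=\tfrac13N_0 .
\label{equal}
\end{equation}

The definition of $\Delta$ and hypercharge neutrality read
\begin{equation}
\Delta=-13\mu_l+3\mu_H,\qquad -8\mu_l+14\mu_H-2pu-2q(u-\mu_H)=0 .
\label{two}
\end{equation}
With $K=79+13q$, their solution is
\begin{equation}
K\mu_l=3(p+q)u-(7+q)\Delta,\qquad K\mu_H=13(p+q)u-4\Delta .
\end{equation}
The partner numbers are $N_W=4pu+2q(u-\mu_H)$ and $N_0=2\Delta+6(u-\mu_l)$, so
\begin{align}
KN_W&=(316p+158q+26pq)\,u+8q\,\Delta,\\
KN_0&=(474-18p+60q)\,u+(200+32q)\,\Delta .
\end{align}
Imposing $N_0+N_W=0$ gives
\begin{equation}
u=-\frac{20(5+q)\,\Delta}{237+149p+109q+13pq}.
\end{equation}
When this is substituted back, the factor $K$ cancels and we obtain
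\begin{equation}
N_0=-N_W=R\,\Delta,\qquad R=\frac{16\,(25p+11q+2pq)}{237+149p+109q+13pq}\, .
\label{R}
\end{equation}
The ratio $R$ vanishes only for $p=q=0$. For $p=q=3$ the solution is
\begin{equation}
(\mu_l,\ \mu_H,\ w,\ \mu_\nu)=(-15,\ -18,\ -5,\ 47)\,\frac{\Delta}{141},\qquad R=\frac{84}{47}.
\end{equation}

Equation~(\ref{R}) does not assume instantaneous decoupling. Let $\xi_i=\mu_i/T$, and let $k_i$ be the susceptibility of species $i$. For relativistic species in an adiabatic expansion, the linearized Boltzmann equations are
\begin{equation}
k_i\,\dot\xi_i=-\sum_\rho\gamma_\rho(t)\,c_{\rho i}\sum_jc_{\rho j}\,\xi_j ,
\end{equation}
where reaction $\rho$ has rate $\gamma_\rho\geq0$ and changes the number of species $i$ by $c_{\rho i}$. The solution $\bar\xi$ found above is constant in time and satisfies $\sum_jc_{\rho j}\bar\xi_j=0$ for every $\rho$. Hence
\begin{equation}
\frac{d}{dt}\sum_ik_i(\xi_i-\bar\xi_i)^2=-2\sum_\rho\gamma_\rho\Big(\sum_jc_{\rho j}\,\xi_j\Big)^2\leq0 .
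\end{equation}
The plasma reaches $\bar\xi$ while the reactions are fast. It then stays there, however the $W'$ rate falls off.

The corrections to Eq.~(\ref{R}) are of order $m_\Psi^2/T_d^2\sim10^{-4}$ and $T_y/T_d\sim10^{-2}$, together with the usual interaction corrections to the free-gas susceptibilities. The slowest quark Yukawa couplings matter little. If those of the first generation are omitted altogether, the $14$ in Eq.~(\ref{two}) becomes $11$. For $p=q=3$ this gives $R=264/149$, a change of less than $1\%$.

\subsection{Baryon asymmetry}

Below $T_d$ the right-handed neutrinos are decoupled, and $\Delta=N_R$ is conserved, as in Dirac leptogenesis \cite{Dick}. The doublet partners decay by $\Psi\to\chi\bar H$ with width $y_\nu'^2m_\Psi/32\pi\approx4\times10^{-12}$ GeV. This is over a hundred times the Hubble rate at electroweak sphaleron freeze-out, $T\approx130$ GeV \cite{DRT}.

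By that time the susceptibilities of $\Psi$ and $E$ are Boltzmann suppressed by more than $10^{3}$. They store a negligible hypercharge, and the standard conversion applies \cite{HT}:
\begin{equation}
B=\frac{28}{79}\,\Delta .
\label{B}
\end{equation}
The observed $n_B/s=8.7\times10^{-11}$ corresponds to $n_\Delta/s=2.5\times10^{-10}$. Since $X=(1+R)\Delta$, it requires $n_X/s\approx7\times10^{-10}$, the value used in Section~\ref{sec:wall}.

\section{Dark matter}

\subsection{Flavor asymmetries and mass}

Below $T_d$, each of the $3-r$ unconnected flavors keeps its asymmetry $N_0/3$ from Eq.~(\ref{equal}). The $r$ connected flavors come into equilibrium with the electroweak partners and eventually absorb all of $N_W=-N_0$. Their combined asymmetry is $rN_0/3-N_0$, and they share it equally because they have a common chemical potential. The final state is
\begin{equation}
(N_1,N_2,N_3)=\frac{N_0}{3}\times
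\begin{cases}(1,\,-\frac12,\,-\frac12), & r=2,\\[2pt] (1,\,1,\,-2), & r=1.\end{cases}
\end{equation}
The sum vanishes, as it must. However, $\phi$ couples diagonally in flavor, so it cannot annihilate a particle of one flavor with an antiparticle of another. The surviving number density is $\sum_a|N_a|=\frac23(3-r)N_0$. Combining this with Eqs.~(\ref{R}) and (\ref{B}), we arrive at our main result:
\begin{equation}
\frac{n_{\rm DM}}{n_B}=\frac{79}{42}\,(3-r)\,R .
\label{main}
\end{equation}

With all partners light, and using $\Omega_{\rm DM}/\Omega_B=5.36\pm0.07$ \cite{Planck},
\begin{equation}
\frac{n_{\rm DM}}{n_B}=\frac{158}{47}\,(3-r),\qquad
m_\chi=m_p\,\frac{\Omega_{\rm DM}}{\Omega_B}\,\frac{n_B}{n_{\rm DM}}=\frac{1.50\pm0.02\ {\rm GeV}}{3-r}.
\label{mass}
\end{equation}
Within the stated regime, no continuous parameter of the model enters Eq.~(\ref{mass}). The quoted error is observational only. The mass is proportional to the conversion factor in Eq.~(\ref{B}), and the fully broken-phase value $12/37$ \cite{HT} would lower it by $8\%$.

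\subsection{Annihilation and stability}

The symmetric component annihilates through $\chi_a\bar\chi_a\to\phi\phi$. For $m_\phi\ll m_\chi$ and $x=m_\chi/T$,
\begin{equation}
\langle\sigma v\rangle=\frac{\sigma_0}{x},\qquad \sigma_0=\frac{9y_\chi^4}{64\pi m_\chi^2}.
\end{equation}
The finite $m_\phi$ of the benchmark increases this slightly. The scalar stays in equilibrium through its decays, since $\Gamma(\phi\to\mu^+\mu^-)\approx2\times10^{-18}$ GeV is far above the Hubble rate at freeze-out.

Let $Y_-$ be the yield of the minority species, summed over flavors, and let $\eta$ be the smallest yield $|N_a|/s$. The reactions $\chi_a\bar\chi_a\leftrightarrow\chi_b\bar\chi_b$ do not change $Y_-$, and each majority yield is at least $\eta$. The standard Boltzmann equation \cite{GSV} therefore implies
\begin{equation}
\frac{dY_-}{dx}\leq-\frac{\Lambda}{x^3}\left(\eta Y_--3Y_{\rm eq}^2\right),\qquad \Lambda=0.264\,g_*^{1/2}M_{\rm Pl}\,m_\chi\sigma_0 ,
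\end{equation}
where $Y_{\rm eq}$ is the equilibrium yield at zero chemical potential. Integrating from $x_0$ gives
\begin{equation}
Y_-(\infty)\leq Y_-(x_0)\,e^{-\eta\Lambda/2x_0^2}+3\Lambda\int_{x_0}^\infty\frac{Y_{\rm eq}^2}{x^3}\,dx .
\end{equation}
For $r=2$ we have $\eta=7\times10^{-11}$ and $\Lambda\approx1.2\times10^{15}$. At $x_0=30$ the first term is suppressed by about $e^{-50}$, and the second is of order $10^{-14}$. Thus $Y_-\ll\eta$, and the same holds for $r=1$. The relic density is set by the asymmetries alone.

A heavier flavor can decay through $W'$ exchange, $\chi_a\to\chi_b\,\nu_{Ra}\bar\nu_{Rb}$. For $\delta m\ll m_\chi$ this has the form of neutron decay with $g_A=1$ and Fermi constant $1/(\sqrt2v_\ell^2)$. The lifetime is
\begin{equation}
\tau=\frac{30\pi^3v_\ell^4}{\delta m^5}\approx2\times10^{20}\ {\rm s}\left(\frac{v_\ell}{3\times10^8\ {\rm GeV}}\right)^4\left(\frac{30\ {\rm MeV}}{\delta m}\right)^5 .
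\end{equation}
Exchange of $\phi^+$ changes it by a factor of order one when $\kappa_3\gtrsim y_\chi^2$. A degeneracy at the level of a few percent therefore makes all three flavors cosmologically stable.

The annihilation $\chi_a\bar\chi_b\to\nu_{Ra}\bar\nu_{Rb}$ is negligible, with $\sigma v\sim m_\chi^2/v_\ell^4$. Finally, $y_\nu$ and $y'_\nu$ induce a mass mixing of at most about $10^{-16}$ GeV between connected and unconnected flavors. This is so far below $\delta m$ that flavor conversion plays no role.

\subsection{Dark radiation and other tests}

The three right-handed neutrinos are thermalized by $SU(2)_\ell$ interactions and decouple near $T_d$. If entropy is conserved afterwards, they contribute \cite{AH}
\begin{equation}
\Delta N_{\rm eff}=3\left(\frac{10.75}{g_s}\right)^{4/3},
\end{equation}
where $g_s$ counts the other relativistic degrees of freedom at decoupling. The bound $\Delta N_{\rm eff}<0.107$ at $95\%$ C.L.\ \cite{GH} requires $g_s>131$.

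The Standard Model, all three neutral partners and all five new scalars together supply only $g_s=122.25$. Electroweak partners must therefore be present in the plasma at decoupling, which is also the condition for $R\neq0$. The earlier spectra fail this test. For $v_\ell=2$ TeV \cite{FSTW,Fornal}, decoupling occurs after the QCD transition and $\Delta N_{\rm eff}>1$. With eleven partners at the PeV scale \cite{FP}, one finds $\Delta N_{\rm eff}\approx0.13$.

In our case $g_s=118.25+7p+3.5q$, so the bound requires $2p+q\geq4$. The derivatives of $R$ with respect to $p$ and $q$ have the signs of $5925+1560q+75q^2$ and $2607-612p-27p^2$, respectively. Both are positive for $0\leq p,q\leq3$. Among the allowed spectra, the largest $R$ thus occurs at $(p,q)=(3,3)$, and the smallest at $(1,2)$ or $(2,0)$. From Table~\ref{tab:spectra}, every allowed spectrum in this regime gives
\begin{equation}
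1.5\ {\rm GeV}\lesssim(3-r)\,m_\chi\lesssim2.1\ {\rm GeV},\qquad 0.09\lesssim\Delta N_{\rm eff}<0.107 .
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}\hline
$(p,q)$ & $R$ & $(3-r)\,m_\chi$ [GeV] & $\Delta N_{\rm eff}$\\ \hline\hline
$(1,2)$ & $136/105$ & 2.07 & 0.106\\
$(2,0)$ & $160/107$ & 1.79 & 0.106\\
$(2,2)$ & $256/161$ & 1.68 & 0.099\\
$(3,0)$ & $100/57$ & 1.53 & 0.099\\
$(3,3)$ & $84/47$ & 1.50 & 0.090\\ \hline
\end{tabular}
\caption{Predictions for $p$ light doublet partners and $q$ light charged singlet partners.}
\label{tab:spectra}
\end{table}

This prediction lies at the edge of present sensitivity. The other data combinations in Ref.~\cite{GH} give upper limits between $0.088$ and $0.116$, so a modest improvement will decide the matter. An entropy release after decoupling would lower $\Delta N_{\rm eff}$, and it would dilute baryons and dark matter equally.

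Scattering on nucleons proceeds through the mixing of $\phi$ with the Higgs boson,
\begin{equation}
\sigma_n=\frac{y_\chi^2\vartheta^2f^2m_n^2\mu_{\chi n}^2}{\pi v^2m_\phi^4}\approx5\times10^{-44}\ {\rm cm}^2 ,
\end{equation}
where $f\approx0.3$, $v=246$ GeV, $\mu_{\chi n}$ is the reduced mass and $m_\chi=1.5$ GeV. This is below the DarkSide-50 limit \cite{DS}, and the benchmark values of $m_\phi$ and $\vartheta$ are allowed by searches for light scalars \cite{Krnjaic,Winkler}. At colliders, the doublet partners are pair produced and decay to a $W$, $Z$ or Higgs boson plus missing energy.

\section{Conclusions}

We have shown that the $SU(2)_\ell$ theory, with its original field content, can relate dark matter to baryons even though its total dark charge is zero. The instantons produce a flavor-universal asymmetry, and the decoupling of $W'$ exchange separates partner number in the proportion (\ref{R}). A hierarchical $y'_\nu$ then keeps the two signs in different flavors. The outcome is the ratio (\ref{main}), which gives $m_\chi=1.5$ GeV or $0.75$ GeV when all partners are light, together with $\Delta N_{\rm eff}\simeq0.09$.

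The construction has costs. It needs a tuned light scalar, as the earlier versions did, and neutral partners that are degenerate to a few percent. We have also not solved for the wall profile or its velocity, so the absolute size of the asymmetry remains an estimate. The dark-to-baryon ratio is free of that uncertainty, because it follows from conservation laws and chemical equilibrium. A firm limit on $\Delta N_{\rm eff}$ below $0.09$ would exclude the scenario in its minimal form.

\end{document}
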